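\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Complete systems of invariants for curves with singular points in Lagrange Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zelenko proved that a rank 1 curve of constant weight in a Lagrange Grassmannian is determined by $m$ curvatures, which can be prescribed arbitrarily. Zelenko and Li extended this to curves with a constant Young diagram. We prove existence and uniqueness theorems in which the weight, the rank and the Young diagram may jump. They cover all ample curves of rank at most 1, and monotone curves of any rank with degenerations of finite order, in particular all analytic ample monotone curves. The normal frame is smooth at the singular points, and its structural equation consists of arbitrary functions and arbitrary polynomials of bounded degree. In rank 1 we also list the possible singularities of the principal curvatures. Finally, we answer the question whether the trace of the infinitesimal cross-ratio determines a curve of higher rank. It does so outside a set of infinite codimension, and we find all Young diagrams for which there are no exceptions.
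\end{abstract}

\section{The problem and the results}

Let $(W,\sigma)$ be a real symplectic space of dimension $2m$ and $L(W)$ its Lagrange Grassmannian. We consider smooth curves $\Lambda:I\to L(W)$ on an open interval. Two curves are {\it equivalent} if a linear symplectic map takes one to the other without changing the parameter. The velocity $\dot\Lambda(t)$ is the quadratic form $\ell(t)\mapsto\sigma(\ell'(t),\ell(t))$, where $\ell$ is a section of $\Lambda$. Its rank is the {\it rank} of the curve at $t$, and the curve is {\it monotone} if $\dot\Lambda\ge0$.

In coordinates write $\Lambda(t)=\{(x,S_tx)\}$. The {\it weight} at $t$ is the order of the zero of $s\mapsto\det(S_s-S_t)$ at $s=t$. The curve is {\it ample} at $t$ if this order is finite, and ample if this holds for all $t$. The weight $k$ of an ample curve is locally constant on an open dense set. There the regular part of the trace of the infinitesimal cross-ratio of Agrachev and Zelenko \cite{AZ} is, up to sign,
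\begin{equation}\label{gen}
g(s,t)=\frac{\partial^2}{\partial s\,\partial t}\ln\left|\frac{\det(S_s-S_t)}{(s-t)^k}\right|\sim\sum_{i\ge0}\beta_i(t)(s-t)^i .
\end{equation}
We call $\beta_0,\beta_2,\beta_4,\dots$ the {\it principal curvatures}.

The main theorem of \cite{Z} concerns curves of rank 1 and constant finite weight. Such a curve has a Darboux frame, $\sigma(F_j,E_l)=\delta_{jl}$, unique up to sign, such that $\Lambda={\rm span}(E_1,\dots,E_m)$ and
\begin{equation}\label{old}
E_1'=\pm F_1,\qquad E_j'=E_{j-1}\ \ (j\ge2),\qquad F_j'=\lambda_jE_j-F_{j+1}.
\end{equation}
Here $F_{m+1}=0$, and we number the vectors in the order opposite to that of \cite{Z}. The {\it modified principal curvatures} $\lambda_1,\dots,\lambda_m$ are arbitrary functions and determine the curve. The same holds for $\beta_0,\dots,\beta_{2m-2}$, because by \cite[Proposition 2]{Z}
\begin{equation}\label{tri}
\lambda_j=C_j\beta_{2j-2}+\text{a universal differential polynomial in }\beta_0,\dots,\beta_{2j-4},\quad C_j\ne0 .
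\end{equation}

Zelenko and Li \cite{ZL} constructed normal frames and a complete system of invariants for monotone curves, and generic nonmonotone ones, with a constant Young diagram. Doubrov and Zelenko \cite{DZ} treated curves of flags with any constant symbol; see also \cite{Z2}. These theorems do not apply on an interval containing a point where the diagram changes. Our first aim is an existence and uniqueness theorem, with freely prescribed data, on such intervals. Our second aim is the question raised in \cite[Section 1]{Z}, and answered there in rank 1, whether $g$ determines the curve.

Let $\mathcal P$ be the set of monic real polynomials all of whose roots lie in $I$. A point of an ample curve of rank at most 1 will be called singular if the weight there differs from $m^2$. Such points form a discrete set, so the finiteness assumption below holds on every relatively compact subinterval.

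\begin{theor}\label{T1}
Let $\Lambda$ be an ample curve of rank at most $1$ with finitely many singular points. It has a smooth Darboux frame on $I$, unique up to a common sign, such that $\Lambda={\rm span}(E_1,\dots,E_m)$ and
\begin{equation}\label{new}
\left\{\begin{aligned}
E_1'&=a_1F_1+\textstyle\sum_{l\ge1}\alpha_{1l}E_l,\\
E_j'&=a_jE_{j-1}+\textstyle\sum_{l\ge j}\alpha_{jl}E_l,\qquad j\ge2,\\
F_j'&=-a_{j+1}F_{j+1}-\textstyle\sum_{l\le j}\alpha_{lj}F_l+\sum_l\rho_{jl}E_l,
\end{aligned}\right.
\end{equation}
where
\begin{enumerate}
\item $a_1\in\pm\mathcal P$ and $a_2,\dots,a_m\in\mathcal P$;
\item $\alpha_{jl}$ is a polynomial of degree less than $\deg a_j$;
\item for $j<l$, $\rho_{jl}=\rho_{lj}$ is a polynomial of degree less than $\deg a_{j+1}$.
\end{enumerate}
Conversely, any such polynomials and any smooth functions $\rho_{11},\dots,\rho_{mm}$ come from an ample curve of rank at most $1$, unique up to equivalence. Its singular points are the roots of $a_1\cdots a_m$.
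\end{theor}

The rank is 1 everywhere exactly when $a_1=\pm1$. If there are no singular points, the polynomials in 2 and 3 vanish and (\ref{new}) becomes (\ref{old}). Ampleness cannot be dropped; see Remark \ref{sharp}.

We turn to arbitrary rank. Let $E(t)$ be a basis of sections of $\Lambda$, let $J_i=(E,E',\dots,E^{(i)})$, and let $\Lambda^{(i)}(t)$ be the column span of $J_i(t)$. Let $Y$ be a Young diagram with $m$ boxes and columns of lengths $r_1\ge r_2\ge\dots$, and put $d_i=m+r_1+\dots+r_i$. A function is {\it flat} at a point if its Taylor series there is zero.

\begin{defin}
The curve is of {\rm type $Y$} if, for every $i$ and every $c\in I$, the largest size of a minor of $J_i$ that is not flat at $c$ equals $d_i$. The point $c$ is {\rm ordinary} if $\dim\Lambda^{(i)}(c)=d_i$ for all $i$, and {\rm singular} otherwise.
\end{defin}

The set $C$ of singular points is discrete, and the curves of \cite{ZL} have $C=\emptyset$. Every analytic ample curve is of type $Y$ for some $Y$. For a diagram with one row the two meanings of ``singular'' agree (see the end of Section 3). We say that a function {\it has at most poles} if it is smooth on $I\setminus C$ and becomes smooth at each $c\in C$ after multiplication by a power of $t-c$.

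Let $\Lambda$ be monotone of type $Y$. At an ordinary point $\Lambda(t)/\ker\dot\Lambda(t)$ is a Euclidean space of dimension $r_1$. It contains subspaces of dimensions $r_j$, formed by the classes of $\ell^{(j-1)}(t)$, where $\ell$ is a section of the skew-orthogonal complement $(\Lambda^{(j-1)})^\angle$. A {\it framing} is an orthonormal moving basis $\eta=(\eta_1,\dots,\eta_{r_1})$ whose first $r_j$ vectors span the $j$th subspace, and which is represented by sections of $\Lambda$ having at most poles. We will see that framings exist and that two of them differ by a smooth map
$$U:I\to K=\prod_pO(n_p),$$
where $n_p$ is the number of rows of length $p$.

Let $V$ be a symplectic space with a Darboux basis $e_{aj},f_{aj}$ indexed by the boxes of $Y$ (row $a$, column $j$). Write $e_j=(e_{1j},\dots,e_{r_jj})$, define $f_j$ likewise, and let $V_+$ be the span of all $e_{aj}$. Give $e_{aj}$ degree $j-\frac12$ and $f_{aj}$ degree $\frac12-j$. This grades $\g=\mathfrak{sp}(V)=\bigoplus\g_d$. A {\it frame of $\Lambda$} is a family of symplectic maps $\Phi(t):V\to W$ with $\Phi(t)V_+=\Lambda(t)$. Its {\it structure matrix} is $\Phi^{-1}\Phi'$.

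Call a square polynomial matrix {\it Hermite} if it is upper triangular, its diagonal entries lie in $\mathcal P$, and each other entry has smaller degree than the diagonal entry of its row. A {\it symbol} is a tuple $A=(A_1,A_2,\dots)$ of Hermite matrices of sizes $r_1,r_2,\dots$. It defines $\delta_A(t)\in\g_{-1}$ by
$$\delta_Ae_1=f_1A_1^TA_1,\qquad \delta_Ae_j=e_{j-1}\binom{A_j}{0}\quad(j\ge2).$$
We write $\delta$ when all $A_j$ are identity matrices.

Use the independent matrix entries as coordinates in $\g_d$. For $d\ge0$ the map $\ad\delta_A:\g_{d+1}\to\g_d$ is a polynomial matrix of full column rank (Section 2). Take its lexicographically first maximal square submatrix with nonzero determinant, and call the coordinates labelling its rows {\it bound}. By Lemma \ref{herm} below this submatrix has a Hermite form, whose diagonal assigns a degree to each bound coordinate. Let $\mathcal N_A$ be the space of smooth maps $I\to\g_{\ge0}$ in which every bound coordinate is a polynomial of degree less than the assigned one. The remaining $\dim\g_0=\sum r_j^2$ coordinates are arbitrary smooth functions.

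\begin{theor}\label{T2}
Let $\Lambda$ be a monotone curve of type $Y$ with finitely many singular points, and let $\eta$ be a framing. There are a unique symbol $A$ and a unique smooth frame $\Phi$ of $\Lambda$ on $I$ such that $\Phi e_1$ represents $\eta A_1$ and
\begin{equation}\label{main}
\Phi'=\Phi\,(\delta_A+\nu),\qquad\nu\in\mathcal N_A .
\end{equation}
Conversely, every symbol $A$ and every $\nu\in\mathcal N_A$ come from a framed monotone curve of type $Y$, unique up to equivalence. This curve is ample, and its singular points are the roots of $\prod\det A_j$.
\end{theor}

If the rows of $Y$ have different lengths, a framing is only a choice of $r_1$ signs, so $(A,\nu)$ is a complete and free system of invariants of the curve itself, up to these signs. If lengths repeat, the data are free for framed curves, and we do not claim a free normal form modulo changes of framing. The next statement describes these changes.

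The group $K$ acts on $e_j$ and $f_j$ through its upper left $r_j\times r_j$ block. Fix $K$-invariant complements $N_d$ to $[\delta,\g_{d+1}]$ in $\g_d$, $d\ge0$, with $N_0={\rm Lie}\,K$, and put $N=\bigoplus N_d$. For one row take the maps $f_j\mapsto\lambda_je_j$.

\begin{cor}\label{C1}
A framed curve as in Theorem \ref{T2} has a unique frame $\Phi$ on $I\setminus C$ such that $\Phi e_1$ represents $\eta$ and the structure matrix is $\delta+\kappa$ with $\kappa(t)\in N$. This frame and $\kappa$ have at most poles, and $\kappa$ is obtained from $(A,\nu)$ by rational operations and differentiation. Two curves are equivalent if and only if $\tilde\kappa=U^{-1}\kappa U+U^{-1}U'$ for some smooth $U:I\to K$.
\end{cor}

On an interval of ordinary points one can remove $\kappa_0$, and for a suitable $N$ the rest of $\kappa$ is the curvature of \cite{ZL}; see \cite{Z2}. So Theorem \ref{T2} parametrizes all the singularities which that curvature has on curves of type $Y$.

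In rank 1 these singularities can be read directly from $\lambda_j$. Let $x=(x_1<\dots<x_m)$ be positive numbers in $\frac12+\mathbb Z$. For $n\ge1$ let $\mu_n$ be the number of unordered pairs $\{y,z\}$, with $y=z$ allowed, taken from $\{\pm x_1,\dots,\pm x_m\}$ and satisfying $y+z=n$. Then $\mu_n\le m$ and $\sum\mu_n=m^2$. We order Taylor coefficients $u_{j,n}$ first by $n$ and then by $j$.

\begin{theor}\label{T3}
For every $x$ there are $m^2$ polynomials $P^x_{j,n}$, $n\ge1$, $m-\mu_n<j\le m$, with the following property. Let $\lambda_1,\dots,\lambda_m$ be smooth outside a set $C$ with no accumulation point in $I$. They are the modified principal curvatures of an ample monotone curve of rank at most $1$ on $I$ if and only if, for every $c\in C$, the functions
$$u_j=(t-c)^{2j}\lambda_j\sim\sum_{n\ge0}u_{j,n}(t-c)^n$$
are smooth at $c$ and satisfy, for some $x=x(c)$ and with $u_{0,0}=1$,
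\begin{gather}
\sum_{j=0}^mu_{j,0}\prod_{l=j+1}^m\bigl((l-\tfrac12)^2-y^2\bigr)=\prod_{a=1}^m(x_a^2-y^2)\quad\text{for all }y,\label{ind}\\
u_{j,n}=P^x_{j,n}(\text{the preceding coefficients}),\qquad n\ge1,\ j>m-\mu_n.\label{res}
\end{gather}
The curve is unique up to equivalence. Its weight at $c$ is $2\sum x_a$, and its rank at $c$ is $1$ if and only if $x_1=\frac12$. The same holds for $\beta_{2j-2}$ in place of $\lambda_j$, with other values of the coefficients of order $0$ and other polynomials.
\end{theor}

For example, let $m=2$, $c=0$ and $x=(\frac12,\frac52)$. Then $t^2\lambda_1$ is any smooth function equal to $4$ at $0$. The function $t^4\lambda_2$ equals $-8$ at $0$, its coefficients of $t,t^2,t^3,t^5$ are prescribed, and it is otherwise arbitrary.

The formal counterpart of a rank 1 germ is a symplectic oper without monodromy. It is known that such opers are cut out by $m^2$ equations among those with given exponents, and that they form an affine space \cite{F,FG}. For $m=2$ the exponents also appear in \cite[Theorem 19.9]{J}. Theorem \ref{T3} adds the list of free coefficients and the global statement for real smooth curves.

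Finally we consider $g$ in arbitrary rank. The Pl\"ucker vectors of Lagrangian subspaces span an irreducible $Sp(W)$-module $\mathcal V\subset\bigwedge^mW$ of dimension $D=\binom{2m}m-\binom{2m}{m-2}$. Let $\xi(t)\ne0$ be a smooth Pl\"ucker vector of $\Lambda(t)$. Call $\Lambda$ {\it full} if $Q(\xi(t))$ is nowhere flat for every quadratic form $Q$ on $\mathcal V$ that does not vanish identically on $L(W)$.

\begin{theor}\label{T4}
\begin{enumerate}
\item Let $\Lambda,\tilde\Lambda$ be ample curves with the same weight and the same $\beta_0,\beta_2,\dots,\beta_{2D-4}$ on an open dense set. If $\Lambda$ is full, then $\tilde\Lambda=T\Lambda$ with $T^*\sigma=\pm\sigma$. If both curves are also monotone, they are equivalent.
\item For every $Y$, the jets of smooth maps $\kappa:I\to N$ at which the corresponding curve fails to be full form a set of infinite codimension. In particular the curve is full for all $\kappa$ in a Whitney open dense set.
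\item The principal curvatures distinguish all smooth monotone curves of type $Y$ if and only if $Y$ has one row. They distinguish all analytic ones if and only if $Y$ has one row or $m=2$. For every other $Y$ there are inequivalent analytic monotone curves of type $Y$, without singular points, having the same function $g$.
\end{enumerate}
\end{theor}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

The proof has three steps. We extend the osculating flag through the singular points, normalize the maps between its quotients, and then normalize the rest of the structure matrix degree by degree. The last step is the procedure of Drinfeld and Sokolov \cite{DS}, used for curves of flags in \cite{DZ}. Here it is carried out over the ring $\mathcal O=C^\infty(I)$ with a degenerate leading term, so that division leaves remainders.

We will use two simple facts. First, a function with at most poles that is bounded near $c$ is smooth at $c$. In particular it is constant if it is locally constant on $I\setminus C$. Second, suppose that a matrix with at most poles has rank $d$ off $C$ and has a nonflat minor of size $d$ at each $c\in C$. Then its column span extends smoothly to $I$: divide the exterior product of the corresponding columns by a power of $t-c$.

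Call $v\ne0$ {\it stationary at $c$} if $\sigma(v,E(t))$ is flat at $c$. A curve of type $Y$ has no stationary vectors, since some $J_i$ has a nonflat minor of size $2m$.

\begin{lemma}\label{ample}
{\rm(a)} A curve that is ample at $c$ has no stationary vector at $c$. The converse holds if $\dot\Lambda\ge0$, or $\dot\Lambda\le0$, on a right neighborhood of $c$.

{\rm(b)} An ample curve of rank at most $1$ is of type $Y$, where $Y$ has one row.
\end{lemma}

{\bf Proof.} (a) Take $c=0$ and $S_0=0$. The stationary vectors are the vectors $(x,0)\neq0$ with $S_tx$ flat. If one exists, $\det S_t$ is flat.

Suppose that there are none and, say, $\dot S_t\ge0$ for $t>0$. Since $|S_tx|^2\le\|S_t\|\,x^TS_tx$, the function $x^TS_tx$ is not flat for any unit $x$. By compactness there are $n$ and $b>0$ such that its Taylor polynomial of degree $n$ always has a coefficient of modulus at least $b$. For small $h>0$, equivalence of norms on polynomials gives
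$$x^TS_hx=\max_{0\le t\le h}|x^TS_tx|\ge b'h^n-O(h^{n+1})$$
uniformly in $x$, with $b'>0$. So $\det S_h$ is not flat.

(b) Let $M_i$ be the span over $\R((t-c))$ of the Taylor series of the columns of $J_i$. Differentiation induces linear surjections $M_i/M_{i-1}\to M_{i+1}/M_i$, and $\dim M_1/M_0\le1$. By (a), $J_i(c)$ has rank $2m$ for large $i$. Hence $\dim M_i=m+i$ for $i\le m$. $\Box$

\begin{lemma}\label{herm}
Let $B$ be a smooth $n\times n$ matrix whose determinant has finitely many zeros, all of finite order. There is a unique $P\in GL_n(\mathcal O)$ such that $A=BP$ is Hermite. The vectors whose $i$th entry is a polynomial of degree less than $\deg A_{ii}$, for every $i$, form a linear complement to $B\mathcal O^n$ in $\mathcal O^n$.
\end{lemma}

{\bf Proof.} For $p\in\mathcal P$, Taylor's formula gives $\mathcal O/p\mathcal O=\R[t]/(p)$. Let $A$ be any upper triangular polynomial matrix with diagonal in $\pm\mathcal P$. Division with remainder, from the last row upward, shows that the stated vectors complement $A\mathcal O^n$. It also shows that $A\mathcal O^n\cap\R[t]^n=A\R[t]^n$.

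Now $\det B$ is a unit times some $p\in\mathcal P$, so $B\mathcal O^n\supset p\mathcal O^n$. Therefore $B\mathcal O^n$ is generated by the $\R[t]$-module $B\mathcal O^n\cap\R[t]^n$, which contains $p\R[t]^n$. This module has a unique basis $A$ in the classical Hermite form, and the diagonal entries of $A$ divide $p$. Thus $A$ is the only Hermite matrix with $A\mathcal O^n=B\mathcal O^n$. This equality means that $B^{-1}A\in GL_n(\mathcal O)$. $\Box$

\medskip
We also need some linear algebra. Let $H\in\g_0$ be the grading operator of $V$. A row of length $p$ spans a $\delta$-chain of length $2p$ whose degrees are symmetric about $0$. So $\delta$ and $2H$ belong to an $\mathfrak{sl}_2$-triple in $\g$. The group $K$ consists of all symplectic maps commuting with $\delta$ and $H$. By $\mathfrak{sl}_2$-theory, $\ad\delta$ is injective on $\g_{>0}$, the space ${\rm Lie}\,K$ complements $[\delta,\g_1]$ in $\g_0$, and
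\begin{equation}\label{split}
\g=N\oplus[\delta,\g].
\end{equation}
For a symbol $A$ put $\Gamma_1=A_1$ and $\Gamma_j=\widehat\Gamma_{j-1}A_j$, where the hat denotes the upper left $r_j\times r_j$ block. Away from the roots of $\prod\det A_j$, let $\gamma$ be the symplectic map of degree $0$ with $\gamma e_j=e_j\Gamma_j$. Then
\begin{equation}\label{conj}
\gamma\,\delta_A\,\gamma^{-1}=\delta .
\end{equation}
Hence $\ad\delta_A$ is injective on $\g_{>0}$ at these points, as was asserted in Section 1. Lemma \ref{herm}, applied to the bound coordinates, gives
\begin{equation}\label{dec}
\g_d\otimes\mathcal O=[\delta_A,\g_{d+1}\otimes\mathcal O]\oplus(\mathcal N_A)_d,\qquad d\ge0 .
\end{equation}

{\bf Step 1. The flag.} Let $\Lambda$ be of type $Y$ with $C$ finite. Monotonicity is not used in this step. The bundles $\Lambda^{(i)}$ extend smoothly from $I\setminus C$ to $I$, and from now on $\Lambda^{(i)}$ denotes the extension. Put
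$$\Lambda_{(i)}=(\Lambda^{(i)})^\angle,\qquad G_j=\Lambda_{(j-1)}/\Lambda_{(j)}.$$
The bundle $G_j$ has rank $r_j$ and is dual to $\Lambda^{(j)}/\Lambda^{(j-1)}$.

Differentiation takes sections of $\Lambda^{(i)}$ to sections of $\Lambda^{(i+1)}$. This holds off $C$, and hence everywhere. It induces bundle maps
$$\Lambda\to\Lambda^{(1)}/\Lambda,\qquad \Lambda^{(j-1)}/\Lambda^{(j-2)}\to\Lambda^{(j)}/\Lambda^{(j-1)}\quad(j\ge2).$$
They are onto at ordinary points. At every $c$ they are onto over $\R((t-c))$, because the Taylor series of $J_i$ has rank $d_i$ and so spans $\Lambda^{(i)}$ over this field.

The first map is the velocity, viewed as a form $q$ on $G_1$. Up to sign, the duals of the others are the maps $b_j:G_j\to G_{j-1}$ induced by differentiation. So $\det q$ is nowhere flat and is nonzero off $C$. Each $b_j$ is injective off $C$ and has a nonflat maximal minor at every point.

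\medskip
{\bf Step 2. The symbol.} Let now $q\ge0$. The images of the maps $b_2\cdots b_j$ extend to a smooth flag in $G_1$, which is the flag in the definition of a framing. Take a smooth basis adapted to it. The determinant of its Gram matrix is at most the product of any leading principal minor and the complementary one. So the leading minors are nowhere flat. Being nonnegative, each has the form $p^2u^2$ with $p\in\mathcal P$ and $u$ a unit. The Gram--Schmidt process therefore gives a framing. The transition matrix between two framings is orthogonal and has at most poles, so it is a smooth map to $K$.

Fix a framing $\eta$. The coordinates $q(v,\eta_a)$ of a smooth section $v$ of $G_1$ have at most poles and are bounded by $q(v,v)^{1/2}$. So they are smooth. Thus a smooth basis of $G_1$ equals $\eta B$, where $B$ is smooth and $(\det B)^2=\det q$. By Lemma \ref{herm}, exactly one smooth basis has the form $\eta A_1$ with $A_1$ Hermite. Its Gram matrix is $A_1^TA_1$.

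Suppose that bases of $G_1,\dots,G_{j-1}$ and matrices $A_1,\dots,A_{j-1}$ have been chosen. These matrices are upper triangular, so off $C$ the image of $b_j$ is spanned by the first $r_j$ basis vectors of $G_{j-1}$. Hence $b_j$ has a matrix $\binom B0$, and Lemma \ref{herm} applies to $B$. Exactly one smooth basis of $G_j$ turns this matrix into $\binom{A_j}0$ with $A_j$ Hermite. This defines $A$.

\medskip
{\bf Step 3. The remaining terms.} Lift the basis of $G_j$ to sections $\Phi e_j$ of $\Lambda_{(j-1)}$ and complete them to a smooth Darboux frame $\Phi$. By Steps 1 and 2 its structure matrix lies in $\delta_A+\g_{\ge0}\otimes\mathcal O$.

Replace $\Phi$ by $\Phi\exp Z$, where the smooth map $Z$ has lowest component $Z_{d+1}$, $d\ge0$. The components of the structure matrix of degree less than $d$ do not change, and $[\delta_A,Z_{d+1}]$ is added in degree $d$. Using (\ref{dec}) for $d=0,1,\dots$ in turn, we reach (\ref{main}).

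\medskip
{\bf The converse and uniqueness.} Given $A$ and $\nu$, solve the linear equation (\ref{main}) on $I$ with a symplectic initial value, and put $\Lambda=\Phi V_+$. The solution is unique up to $Sp(W)$. The velocity is given by $A_1^TA_1$ in the coordinates along $\Phi e_1$, so $\Lambda$ is monotone.

The columns of $\Phi^{-1}J_i$ have only components of degree at least $\frac12-i$. Those of degree exactly $\frac12-i$ are the vectors $\delta_A^ie_1$. Hence $J_i$ has rank $d_i$ for all $i$ if and only if $\delta_A^ie_1$ spans the space of degree $\frac12-i$ for all $i$, that is, if and only if all $\det A_j$ are nonzero. This argument works both over $\R$ at a point and over $\R((t-c))$. So $\Lambda$ is of type $Y$, with the stated singular points and with the framing $\Phi e_1A_1^{-1}$. It is ample by Lemma \ref{ample}.

The same computation shows that every frame satisfying (\ref{main}) is adapted to the flag of Step 1. For a given $\eta$, Step 2 then determines the symbol and the induced bases of all $G_j$. So two such frames are related by $\tilde\Phi=\Phi\exp Z$ with $Z\in\g_{>0}\otimes\mathcal O$. If $Z\neq0$ and $Z_{d+1}$ is its lowest component, then $[\delta_A,Z_{d+1}]=\tilde\nu_d-\nu_d\in\mathcal N_A$. This contradicts (\ref{dec}) and the injectivity of $\ad\delta_A$. Theorem \ref{T2} is proved. $\Box$

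\medskip
{\bf Proof of Theorem \ref{T1}.} By Lemma \ref{ample}(b), Step 1 applies, and all $G_j$ are lines. Up to sign, there is exactly one smooth basis vector of $G_1$ on which $q$ takes a value $a_1\in\pm\mathcal P$. There are then unique bases of $G_2,\dots,G_m$ in which $b_j=a_j\in\mathcal P$. Step 3, the converse and the uniqueness argument go through with $a_1$ in place of $A_1^TA_1$. Lemma \ref{ample}(a) still gives ampleness, since $a_1$ has constant sign immediately to the right of each point.

It remains to check (\ref{dec}) for the space described by conditions 2 and 3. Let $y_{jl}$ and $z_{jl}=z_{lj}$ be the coefficients of $e_l$ in $Ze_j$ and in $Zf_j$. In the notation of (\ref{new}), the entries of $[\delta_A,Z]$ are
\begin{align*}
\alpha_{1l}&=-a_1z_{1l}+a_{l+1}y_{1,l+1},\\
\alpha_{jl}&=-a_jy_{j-1,l}+a_{l+1}y_{j,l+1}\quad(j\ge2),\\
\rho_{jl}&=a_{j+1}z_{j+1,l}+a_{l+1}z_{j,l+1}\quad(j<l),
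\end{align*}
where terms with an index $m+1$ are omitted. In each degree, order these entries and the entries of $Z$ by the second index. The matrix obtained is square and upper triangular, with the diagonal entries $-a_j$ and $a_{j+1}$ displayed above. Division with remainder gives conditions 2 and 3 and leaves the $\rho_{jj}$ free. $\Box$

\medskip
{\bf Proof of Corollary \ref{C1}.} Let $\Phi$ be the frame of Theorem \ref{T2}. By (\ref{conj}), the frame $\Phi\gamma^{-1}$ has at most poles and its structure matrix lies in $\delta+\g_{\ge0}$. Apply Step 3 with $\delta$ and $N$ in place of $\delta_A$ and $\mathcal N_A$. This uses only constant linear maps, products and derivatives, so the result has at most poles. Uniqueness on each component of $I\setminus C$ follows as above.

Passing to the framing $\eta U$ multiplies this frame by $U$ on the right, which gives the formula for $\tilde\kappa$. If two curves have the same $\kappa$, their frames satisfy $(\tilde\Phi\Phi^{-1})'=0$. Since $\tilde\Phi\Phi^{-1}$ has at most poles, it is constant. $\Box$

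\begin{remark}\label{sharp}
{\rm Suppose that a rank 1 curve is not ample at $c$, but is ample at some point on each side of $c$. Then no system of differential invariants determines it. Indeed, Lemma \ref{ample} gives a stationary vector $v$. The transvection $T={\rm id}+\sigma(v,\cdot)v$ changes $E(t)$ by a flat term. So the curve equal to $\Lambda$ for $t\le c$ and to $T\Lambda$ for $t\ge c$ is smooth, and at every point its jet is equivalent to that of $\Lambda$. By the uniqueness of the frame (\ref{old}), an equivalence between the two curves would equal both $\pm{\rm id}$ and $\pm T$.}
\end{remark}

\section{Proof of Theorem \ref{T3}}

We use the classical method of Fuchs and Frobenius. Take $c=0$, and let $\kappa f_j=\lambda_je_j$.

\medskip
{\bf Step 1. Reduction to a Fuchsian system.} We claim that the $\lambda_j$ come from a curve near $0$ if and only if they have at most poles and $\Phi'=\Phi(\delta+\kappa)$ has a symplectic solution with at most a pole. Necessity follows from Lemma \ref{ample}(b) and Corollary \ref{C1}.

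Conversely, let $\Phi$ be such a solution. Then $\Phi^{-1}$ also has at most a pole, so $\Phi V_+$ extends smoothly to $0$. By continuity it is monotone of rank at most 1. All vectors of the frame are combinations of derivatives of $\varepsilon=\Phi e_m$, with coefficients having at most poles. A stationary vector $v$ would therefore make $\sigma(v,\Phi(\cdot))$ flat, which is impossible. So the curve is ample.

Local solutions differ by constant symplectic maps and can be glued along $I$. Uniqueness follows from Corollary \ref{C1} on relatively compact subintervals, where the equivalence is unique up to sign.

Next we bound the poles. By (\ref{old}),
$$\sum_{j=0}^m(-\partial)^{m-j}\bigl(\lambda_j\varepsilon^{(m-j)}\bigr)=0,\qquad\lambda_0=1 .$$
The Laurent series of the coordinates $\varepsilon_a$ of $\varepsilon$ are linearly independent, so we may take them of distinct orders $n_a$. The matrix $(t^{i-n_a}\varepsilon_a^{(i)})$, $0\le i<2m$, is smooth, and at $0$ its determinant is a nonzero Vandermonde determinant. Hence $t^{2m}\varepsilon^{(2m)}$ is a smooth combination of the vectors $t^i\varepsilon^{(i)}$, $i<2m$.

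Thus the coefficient of $\varepsilon^{(2m-2j)}$ in the equation has a pole of order at most $2j$. It equals $\pm\lambda_j$ plus a linear combination of $\lambda_i^{(2j-2i)}$, $i<j$. By induction all $u_j$ are smooth.

Assume from now on that the $u_j$ are smooth. Define $u(t)\in N$ by $uf_j=u_je_j$, and let $u_{[n]}$ be its Taylor coefficients. The substitution $\Phi=\Psi t^{H+1/2}$, which involves only integer powers of $t$, gives
\begin{equation}\label{fuchs}
t\Psi'=\Psi\bigl(X-\tfrac12+u(t)-u(0)\bigr),\qquad X=\delta-H+u(0)\in\g .
\end{equation}

{\bf Step 2. The exponents.} For $w=\sum(\psi_je_j+\varphi_jf_j)$, the equation $Xw=yw$ reads
\begin{gather*}
\varphi_{j-1}=(j-\tfrac12-y)\varphi_j\quad(j\ge2),\qquad\psi_1=(y-\tfrac12)\varphi_1,\\
\psi_{j+1}=(y+j-\tfrac12)\psi_j-u_{j,0}\varphi_j,\qquad\psi_{m+1}=0 .
\end{gather*}
So each eigenspace is a line, spanned by a vector $w_y$ with
$$\varphi_j(y)=\prod_{l=j+1}^m(l-\tfrac12-y).$$
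The condition $\psi_{m+1}=0$ says that the left side of (\ref{ind}) vanishes at $y$. Hence (\ref{ind}) holds for some $x$ exactly when $X$ has $2m$ distinct eigenvalues in $\frac12+\mathbb Z$.

Suppose that the required solution exists. The Laurent series of the rows of $\Psi$ span a space of dimension $2m$. If $vt^{y-1/2}$ is the leading term of an element of this space, then $vX=yv$. Since the eigenspaces are lines, $2m$ different values of $y$ occur. So (\ref{ind}) holds, and every left eigenvector is the leading coefficient of a formal solution.

\medskip
{\bf Step 3. The resonances.} Assume (\ref{ind}). Then $\ad X$ is diagonalizable. Let $\pi_n$ be the projection of $\g$ onto the kernel of $\ad X+n$ along its image. Suppose that substitutions $\Psi\mapsto\Psi\exp(t^lZ_l)$, $l<n$, have brought (\ref{fuchs}) to the form
\begin{equation}\label{red}
t\Psi'=\Psi\bigl(X-\tfrac12+t^nR_n(t)\bigr),
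\end{equation}
where $R_n$ is smooth with values in $\g$, and $R_n(0)-u_{[n]}$ is a polynomial in $u_{[1]},\dots,u_{[n-1]}$. The next substitution adds $(\ad X+n)Z_n$ to $R_n(0)$. A unique $Z_n$ in the image of $\ad X+n$ turns $R_n(0)$ into $B=\pi_nR_n(0)$. If $B=0$, we obtain (\ref{red}) for $n+1$.

The condition $B=0$ is necessary. For a formal solution $t^{y-1/2}(v_0+v_1t+\dots)$ we get $v_0B=v_n(y+n-X)$. On the other hand $[X,B]=-nB$ gives $v_0B(y+n-X)=0$. As $X$ is diagonalizable, $v_0B=0$, and this holds for every left eigenvector $v_0$.

These conditions for $n\le2x_m$ are also sufficient. In (\ref{red}) with $n=2x_m+1$ put $\Psi=\Theta t^{X-1/2}$. Then
$$\Theta'=\Theta\,t^{2x_m}\,t^{X-1/2}R_n\,t^{1/2-X}.$$
The coefficient is smooth and $\g$-valued, so there is a smooth symplectic solution $\Theta$. The factors $t^{X-1/2}$ and $t^{H+1/2}$ multiply $\sigma$ by $t^{-1}$ and by $t$. So the resulting $\Phi$ is symplectic, and it has at most a pole.

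It remains to solve the conditions. The equality $\pi_nR_n(0)=0$ means that $\sigma(R_n(0)w_y,w_z)=0$ for the $\mu_n$ pairs with $y+z=n$. For such a pair,
$$\sigma(u_{[n]}w_y,w_z)=-\sum_{j=1}^mu_{j,n}\prod_{l=j+1}^m\Bigl((l-\tfrac12)^2-n(l-\tfrac12)+yz\Bigr).$$
The $j$th product is a monic polynomial of degree $m-j$ in $yz$. Different pairs with the same sum have different products $yz$. By Lagrange interpolation, the $\mu_n$ equations determine the coefficients $u_{j,n}$ with $j>m-\mu_n$ as polynomials in the preceding ones, and they impose nothing else. This is (\ref{res}).

\medskip
{\bf Step 4. The remaining assertions.} The vector $e_m$ is cyclic for $X$, so $ve_m\ne0$ for every left eigenvector $v$. Hence, in a suitable basis, $\varepsilon=t^m\Psi e_m$ has coordinates of orders $y+m-\frac12$, where $y=\pm x_a$. The Pl\"ucker coordinates of $\Lambda$ are Wronskians of $m$ of these functions. The one corresponding to a set $J$ of eigenvalues has order exactly ${\rm const}+\sum_{y\in J}y$.

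The lowest order belongs to the set of negative eigenvalues, which therefore gives $\Lambda(0)$. The next order exceeds it by $2x_1$, so $\dot\Lambda(0)\ne0$ exactly when $x_1=\frac12$. The order for the complementary set exceeds it by $2\sum x_a$, and this is the weight.

In particular, the weight equals $m^2$ exactly when the orders of the $\varepsilon_a$ are $0,1,\dots,2m-1$. This says that $\varepsilon,\dots,\varepsilon^{(2m-1)}$ form a smooth basis near $0$, that is, that $0$ is an ordinary point.

Finally, invert (\ref{tri}). Replacing $\Lambda(t)$ by $\Lambda(at)$, $a>0$, multiplies both $\lambda_j$ and $\beta_{2j-2}$ by $a^{2j}$. As the $\lambda_i$ are arbitrary, the expression for $\beta_{2j-2}$ is homogeneous of degree $2j$ when $\lambda_i^{(l)}$ is given degree $2i+l$. So $t^{2j}\beta_{2j-2}$ equals $C_j^{-1}u_j$ plus a polynomial in the functions $(t\partial)^lu_i$, $i<j$. This change and its inverse preserve smoothness, and they are triangular on Taylor coefficients in our ordering. The statement for $\beta_{2j-2}$ follows. $\Box$

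\section{Proof of Theorem \ref{T4}}

The exterior product defines a nondegenerate form $\langle\,,\rangle$ on $\mathcal V$. Put $\Delta(s,t)=\langle\xi(s),\xi(t)\rangle$. In coordinates $\Delta=\pm f(s)f(t)\det(S_s-S_t)$ with $f\ne0$. On an interval of constant weight $k$ we rescale $\xi$ so that
$$\Delta=\pm(s-t)^ke^{\phi(s,t)},\qquad\phi(t,t)=0 .$$
Since $\phi$ is symmetric, (\ref{gen}) gives near the diagonal
\begin{equation}\label{phi}
\phi(s,t)=-\frac12\int_s^t\!\!\int_s^tg .
\end{equation}

We use the following classical facts. The complex Lagrange Grassmannian is cut out in $\mathbb P(\mathcal V\otimes\mathbb C)$ by real quadrics, its real points are Zariski dense, and its automorphism group is $PSp(2m,\mathbb C)$ \cite{Ch,De}. Consequently, a real invertible linear map of $\mathcal V$ that preserves it is induced, up to a scalar, by a real linear map of $W$ that multiplies $\sigma$ by $\pm1$.

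\medskip
{\bf Proof of 1.} The square of a nonzero linear form on $\mathcal V$ does not vanish on $L(W)$. So the coordinates of $\xi$ have linearly independent Taylor series at every point, and $\xi,\dots,\xi^{(D-1)}$ is a basis of $\mathcal V$ on an open dense set. Take an interval in this set on which the weights are constant and the hypotheses hold.

The function $g-\tilde g$ is symmetric, so the first coefficient of its expansion that does not vanish identically has even index. Hence $g-\tilde g=O((s-t)^{2D-2})$, and (\ref{phi}) gives $\tilde\Delta=\pm\Delta+O((s-t)^{2D})$. Therefore
$$\langle\tilde\xi^{(i)},\tilde\xi^{(j)}\rangle=\pm\langle\xi^{(i)},\xi^{(j)}\rangle,\qquad i\le D,\quad j\le D-1 .$$
It follows that $\tilde\xi,\dots,\tilde\xi^{(D-1)}$ is also a basis and that $\xi$ and $\tilde\xi$ satisfy the same scalar linear equation of order $D$. So $\tilde\xi=T\xi$ on the interval, where $T$ is constant and multiplies $\langle\,,\rangle$ by $\pm1$.

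We show that one $T$, up to a scalar, serves on all of $I$. Let
$$Z_n(t)=\{T\in{\rm End}\,\mathcal V:\ \tilde\xi(s)\wedge T\xi(s)=O((s-t)^n)\text{ in }\textstyle\bigwedge^2\mathcal V\}.$$
This space does not depend on the scaling of $\xi$ and $\tilde\xi$. It is the kernel of a linear map depending smoothly on $t$.

Fix $c\in I$, and let $T$ be a limit of the maps found above, scaled to norm 1, at points tending to $c$. Then $T\in Z_n(c)$ for all $n$, and $T$ multiplies $\langle\,,\rangle$ by some number $b$. As Taylor series at $c$ we have $T\xi=f\tilde\xi$ with $f\ne0$, so $f(s)f(t)\tilde\Delta=b\Delta$. Since $\tilde\Lambda$ is ample, the series $\tilde\Delta$ is nonzero. Thus $b\ne0$ and $T$ is invertible.

If $T_1$ also lies in all $Z_n(c)$, then $T^{-1}T_1\xi=h\xi$ for a Laurent series $h$. Being an eigenvalue of a real matrix, $h$ is constant, and so $T_1=hT$. Thus $Z_n(c)$ is a line for large $n$. For $t$ near $c$ the space $Z_n(t)$ is nonzero, so it is a line depending smoothly on $t$. This line is locally constant on an open dense set, hence constant. By connectedness $\tilde\xi$ is proportional to $T\xi$ on $I$.

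If a quadric $Q$ vanishes on $L(W)$, then $Q(T\xi)=0$, and fullness implies that $Q\circ T$ vanishes on $L(W)$. So $T$ preserves the complex Lagrange Grassmannian and comes from a map of $W$ that multiplies $\sigma$ by $\pm1$. The minus sign reverses the velocity, so it is excluded for two monotone curves.

\medskip
{\bf Proof of 2.} Identify $V$ with $W$, and let $\Phi'=\Phi(\delta+\kappa)$, $\Phi(0)={\rm id}$. We first show that perturbations of $\kappa$ supported in an interval $(t_1,t_2)$, $t_1>0$, move $\Phi(t_2)$ over an open set.

The first variation in the direction $P(t)\in N$ is $\int\Phi P\Phi^{-1}dt$. Suppose that $\bar Z\in\g$ is orthogonal to all these variations for the trace form. Then on $(t_1,t_2)$ the function $Z=\Phi^{-1}\bar Z\Phi$ is orthogonal to $N$ and satisfies $Z'=[Z,\delta+\kappa]$. If $Z\neq0$, its lowest component $Z_d$ that does not vanish identically commutes with $\delta$. So $Z_d$ is orthogonal to $[\delta,\g]$, and also to the graded space $N$. This contradicts (\ref{split}).

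Now fix a finite jet of $\kappa$ at $0$. Perturb $\kappa$ successively on $(1,2),(2,3),\dots$, each time choosing the next point off a quadric that passes through the earlier points but does not contain $L(W)$. After finitely many steps we obtain a curve such that every quadric through $\Lambda(2),\dots,\Lambda(l)$ contains $L(W)$. This property is open. By Weierstrass' theorem it holds for some polynomial $\kappa$ with the same jet. The corresponding curve is analytic, and hence full.

We finish with the standard argument for infinite codimension \cite{To}. Let $\Sigma_n$ be the set of $n$-jets of $\kappa$ at $0$ for which $Q(\xi)=O(t^{n+1})$ for some quadric $Q$ not containing $L(W)$. It is a real algebraic set, given by the noninjectivity of a linear map, and $\Sigma_{n+1}$ lies over $\Sigma_n$. The preimage of an irreducible component of $\Sigma_n$ in a higher jet space is irreducible. By the previous paragraph it is not contained in $\Sigma_{n'}$ for large $n'$. So ${\rm codim}\,\Sigma_n\to\infty$. Once the codimension is at least 2, Thom's transversality theorem shows that the maps $\kappa$ whose jets avoid $\Sigma_n$ form an open dense set.

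\medskip
{\bf Proof of 3.} For one row, apply Lemma \ref{ample} and Theorem \ref{T3}.

Let $Y$ be a column of two boxes, and let two analytic monotone curves have the same principal curvatures. It is enough to prove their equivalence on a small interval of ordinary points. There $\det(S_s-S_t)>0$ for $s\ne t$ on both curves, so (\ref{phi}) gives $\tilde\Delta=\Delta$. In this case $\langle\,,\rangle$ is symmetric, $D=5$, and $L(W)$ is the null quadric.

The space $\xi^\perp/\xi$ is the space of symmetric $2\times2$ matrices, with a multiple of the form $\det$, and $\xi'$ corresponds to the definite matrix $\dot S$. Hence $\xi,\xi',\xi''$ span a nondegenerate subspace with definite orthogonal complement. So the linear span of all $\xi(t)$ is nondegenerate, and the same holds for $\tilde\xi$. Therefore $\xi(t)\mapsto\tilde\xi(t)$ defines an isometry of the spans. By Witt's theorem it extends to $\mathcal V$, and as in part 1 the curves are equivalent.

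For smooth curves with this diagram the statement fails. Let $b(t)$ be flat at $0$ and positive elsewhere. Take $\kappa_0=\tilde\kappa_0=0$ and $\kappa_1={\rm diag}(b,0)$. Let $\tilde\kappa_1$ equal ${\rm diag}(b,0)$ for $t\le0$ and ${\rm diag}(0,b)$ for $t\ge0$. The two curves are equivalent on each side of $0$, so their principal curvatures coincide. A map $U$ as in Corollary \ref{C1} would be constant, and it would both preserve and interchange the coordinate axes.

In the remaining cases $Y$ has at least two rows and $m\ge3$. For a constant $\kappa\in N$ put $\Lambda(t)=e^{t(\delta+\kappa)}V_+$. Then $\Delta$ is a function of $s-t$, even or odd. The involution $\iota=(-1)^{H+1/2}$ reverses $\sigma$, and conjugation by it acts on $\g_d$ as $(-1)^d$. So $\tilde\Lambda(t)=\iota\Lambda(-t)$ is the monotone curve with
$$\tilde\kappa_d=(-1)^{d+1}\kappa_d .$$
We have $\tilde\Delta(s,t)=\pm\Delta(-s,-t)=\pm\Delta(s,t)$, and hence $\tilde g=g$. It remains to choose $\kappa$ so that the two curves are not equivalent.

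Write $V=\bigoplus_p\R^{n_p}\otimes V_{2p}$, where $V_{2p}$ is the irreducible $\mathfrak{sl}_2$-module of dimension $2p$. Apply the Clebsch--Gordan formula to $\g=S^2V$. The $K$-module $N_d\cong\g_d/[\delta,\g_{d+1}]$ is then the sum of the following spaces:
\begin{itemize}
\item the $n_p\times n_q$ matrices, for $p>q$ and $p-q\le d\le p+q-1$;
\item the symmetric $n_p\times n_p$ matrices, for odd $d\le2p-1$;
\item the skew-symmetric $n_p\times n_p$ matrices, for even $d\le2p-2$.
\end{itemize}
In each case below, the components of $\kappa$ that are not mentioned are zero.

If there are rows of lengths $p>q$, put the same nonzero $n_p\times n_q$ matrix in degrees $p-q$ and $p-q+1$. The scalar product of these two components is an invariant.

If $Y$ is a rectangle with rows of length $p\ge2$, take noncommuting symmetric matrices $\kappa_1,\kappa_3$ and put $\kappa_2=\kappa_1\kappa_3-\kappa_3\kappa_1$, all regarded as $n_p\times n_p$ matrices. Use the invariant $\tr\bigl(\kappa_2(\kappa_1\kappa_3-\kappa_3\kappa_1)\bigr)$.

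If $Y$ is a column, take $\kappa_1={\rm diag}(1,\dots,m)$ and $(\kappa_0)_{ij}=1/(j-i)$ for $i\ne j$. The matrix $\kappa_1'+[\kappa_0,\kappa_1]$ transforms by conjugation, and the trace of its cube is $m(m-1)(m-2)$.

In all three cases the invariant is nonzero and changes sign when $\kappa$ is replaced by $\tilde\kappa$. By Corollary \ref{C1} the curves are not equivalent. $\Box$

\end{document}
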